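\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Con}[Thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmu}{\pmb{\mu}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{An elementary approach to weighted resolution of plane curves}
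\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich, Quek and Schober showed that a plane curve singularity over a perfect field has a canonical weighted center whose blow-up lowers the order, and that a multi-weighted blow-up achieves the same within Deligne--Mumford stacks. We give a short proof of their theorems. The Jacobian criterion replaces the theory of characteristic polyhedra. The multi-weighted blow-up is chosen to be a scheme, so that neither an induction over stacks nor destackification is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is \emph{embedded resolution of plane curves} by weighted blow-ups, in any characteristic. The classical ways to resolve a curve are collected in \cite[Chapter~1]{Kollar}. Resolution by stack-theoretic weighted blow-ups was developed in characteristic zero in \cite{ATW,McQuillan} and streamlined in \cite{Brais}. Abramovich, Quek and Schober \cite{AQS1} carried it over to plane curves in positive characteristic. Our aim is a simpler proof of their two main theorems.

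Throughout, $S$ is a regular, hence smooth, surface over a perfect field $k$ of characteristic $p\geq 0$, and $C\subset S$ is a curve, that is, an effective divisor. It need not be reduced, and to resolve it means to make the reduction of its proper transform smooth.

\begin{Thm}[{\cite[Theorem~1.1]{AQS1}}]\label{Thm:1}
Let $q$ be a singular point of $C_{\rm red}$.
\begin{enumerate}
\item\label{It:center} Among the centers admissible for $C$ at $q$, exactly one, $J=(x^{a_1},y^{a_2})$, has lexicographically maximal invariant $(a_1,a_2)$. The entry $a_1$ is the order of $C$ at $q$.
\item\label{It:stack} The weighted blow-up $S'\to S$ of the reduced center $\bar J=(x^{1/w_1},y^{1/w_2})$ is proper and birational. The Artin stack $S'$ is smooth and tame, and is the quotient of a variety by $\Gm$.
\item\label{It:order} The proper transform of $C$ has order less than $a_1$ at all points of $S'$ over $q$.
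\end{enumerate}
\end{Thm}

When $p$ divides a weight, $S'$ has a non-reduced stabilizer. It then has no \'etale cover by a surface, and Theorem~\ref{Thm:1} cannot be applied a second time. The next theorem removes this obstacle.

\begin{Thm}[{\cite[Theorem~1.2]{AQS1}}]\label{Thm:2}
Keep the notation of Theorem~\ref{Thm:1}.
\begin{enumerate}
\item\label{It:nop} If $p\nmid w_1w_2$, then $S'$ is Deligne--Mumford, and the invariant of the proper transform is less than $(a_1,a_2)$ at all its points over $q$.
\item\label{It:p} If $p\mid w_1w_2$, there is a canonical multi-weighted blow-up $S''\to S$, proper and birational, with $S''$ smooth and Deligne--Mumford, which lowers both the order and the invariant at all points over $q$.
\end{enumerate}
Finitely many repetitions of $S''\to S$ resolve $C$ by tame Deligne--Mumford stacks. The result has a stack-theoretic modification $S^{(3)}$ whose coarse moduli space is smooth and gives a resolution by a variety.
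\end{Thm}

We prove slightly more: our $S''$ is a smooth \emph{variety}, and it is defined whether or not $p$ divides $w_1w_2$. The last modification, for which \cite{AQS1} invokes Bergh's destackification \cite{Bergh}, can therefore be the identity.

The proof differs from the existing ones in two places. The first is the construction of the center. Both \cite{AQS1} and its sequel \cite{AQS2} rely on three theorems about characteristic polyhedra: Hironaka's preparation of vertices \cite{Hironaka-poly}, the fact that completion can be avoided \cite{CP,CS}, and an invariance theorem \cite{CJSch}. We use none of them. The candidates for $a_2$ form a discrete set, the Jacobian criterion bounds this set, and we take its largest element.

The second is the induction. In \cite{AQS1} one ray is added to the fan of $S'$ to make all determinants prime to $p$. This leads to a bigraded Rees algebra, a proof that it is independent of coordinates, and estimates on three charts. In \cite{AQS2} the stack $S'$ is kept, and the induction runs over higher-dimensional schemes with torus actions. We observe that the ray $(w_1,w_2)$ is not needed to lower the order. It is enough to take the rays
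\[
(1,0),\ (d,1),\ (d-1,1),\ \ldots,\ (0,1),\qquad d=\lfloor w_1/w_2\rfloor .
\]
For $(w_1,w_2)=(7,2)$ these are the solid rays below.
\[
\begin{tikzpicture}[scale=0.8]
\fill[black!10] (0,0) rectangle (8,2.5);
\draw[dotted] (0,0) grid (8,2.5);
\draw[thick,->] (0,0)--(8.4,0);
\draw[thick,->] (0,0)--(0,2.9);
\foreach \j in {1,2,3}{
  \draw[thick,->] (0,0)--(2.5*\j,2.5);
  \filldraw (\j,1) circle (2pt);}
\draw[dashed] (0,0)--(7,2);
\draw (7,2) circle (2pt);
\node at (7.1,1.5) {\small $(7,2)$};
\end{tikzpicture}
\]
All determinants are now $1$, so there are no stabilizers. The modification is canonical because it is also obtained by blowing up the points of order $a_1$ over $q$ until none is left.

Several ingredients are borrowed. The ratio $a_2/a_1$ is Hironaka's contact exponent, and it is classical that its integer part counts the point blow-ups needed to lower the order \cite{Hironaka-near,BK,GBP}. We include the computation. Our bound on this ratio is a crude relative of the inequality between contact exponent and Milnor number in \cite{GBP}. From \cite{AQS1} we keep two ideas: uniqueness of the center follows by isolating one dominant term, and the order is estimated by restricting to the exceptional divisor.

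\begin{Rk}
Our $S''$ has $d$ exceptional curves, whereas the stack constructed in \cite{AQS1} has two. For readers who need that particular stack, we show at the end that our method handles it as well.
\end{Rk}

\subsection*{Outline of the article}
Section~\ref{Sec:inv} defines the invariant, and Section~\ref{Sec:center} proves Theorem~\ref{Thm:1}\eqref{It:center}. Section~\ref{Sec:weighted} treats the weighted blow-up, giving the rest of Theorem~\ref{Thm:1} and Theorem~\ref{Thm:2}\eqref{It:nop}. Section~\ref{Sec:multi} finishes the proof of Theorem~\ref{Thm:2}. Section~\ref{Sec:two}, on the stack of \cite{AQS1}, is a complement and is not used elsewhere.

\section{Parameters and the invariant}\label{Sec:inv}

Let $(\cO,\mm,K)$ be the local ring of $S$ at $q$, let $f\in\cO$ be an equation of $C$, and let $\nu=\ord f\geq 2$. By \emph{parameters} we mean a pair $(x,y)$ generating $\mm$.

\begin{Def}
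Given parameters $(x,y)$ and rational numbers $0<a_1\leq a_2$, the \emph{center} $J=(x^{a_1},y^{a_2})$ is the monomial valuation $v_J$ on $\cO\subset K[[x,y]]$ with $v_J(x)=1/a_1$ and $v_J(y)=1/a_2$. Its \emph{invariant} is $(a_1,a_2)$. It is \emph{admissible} if $v_J(f)\geq 1$.
\end{Def}

It is convenient to rescale. For rational $t\geq 1$, let $v_t$ be the monomial valuation with $v_t(x)=t$ and $v_t(y)=1$. Then
\begin{equation}\label{eq:compare}
\ord\ \leq\ v_t\ \leq\ t\cdot\ord .
\end{equation}
The graded ring of $v_t$ is $K[X,Y]$, where $X,Y$ are the initial forms of $x,y$. Each ideal $\{v_t\geq r\}$ is generated by the monomials of value at least $r$. So if $\tilde v_t$ is defined in the same way by other parameters $(\tilde x,\tilde y)$, then, as $\tilde v_t(y)\geq1$,
\begin{equation}\label{eq:minimal}
\tilde v_t(x)\geq t\quad\Longrightarrow\quad \tilde v_t\geq v_t\ \text{ on }\cO .
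\end{equation}

Since $\cO/(x)$ is a discrete valuation ring, every element of $\cO$ is congruent modulo $x$ either to $0$ or to a unit times a power of $y$. Using this $\nu$ times, we write
\begin{equation}\label{eq:f}
f=c_0x^\nu+\sum_{i=1}^{\nu}c_i\,x^{\nu-i}y^{m_i},\qquad c_0\in\cO,\quad c_1,\ldots,c_\nu\in\cO^\times,
\end{equation}
where $m_i=\infty$ stands for a missing term. The initial forms of the terms cannot cancel, because they involve different powers of $X$. Thus $v_t(f)$ is the least value of a term, and
\begin{equation}\label{eq:admissible}
v_t(f)\geq \nu t\quad\Longleftrightarrow\quad t\leq\delta(x,y):=\min_{1\leq i\leq\nu}\frac{m_i}{i}.
\end{equation}
Taking $t=1$ gives $\delta(x,y)\geq 1$. \emph{If $\delta(x,y)>1$, then $c_0$ is a unit}, since all other terms have order greater than $\nu$.

\begin{Lem}\label{Lem:bound}
There is an integer $N$ such that $\delta(x,y)\leq N$ for all parameters $(x,y)$.
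\end{Lem}

\begin{proof}
Write $f=gh$, where $g$ is an equation of $C_{\rm red}$, so that $\ord g\geq2$. Let $\mathfrak j$ be the ideal generated by $g$ and its images under all $k$-derivations of $\cO$. A reduced curve over a perfect field is smooth outside finitely many points, so the Jacobian criterion gives $\mm^N\subset\mathfrak j$ for some $N$.

Let $1\leq t\leq\delta(x,y)$. By \eqref{eq:admissible} and \eqref{eq:compare},
\[
v_t(g)=v_t(f)-v_t(h)\geq t\nu-t\ord h=t\ord g\geq 2t .
\]
By the Leibniz rule, a derivation of $\cO$ lowers $v_t$ by at most $t$. Hence $v_t\geq t$ on $\mathfrak j$, and $N=v_t(y^N)\geq t$.
\end{proof}

The numbers $\delta(x,y)$ therefore form a bounded subset of $\frac1{\nu!}\IZ$, which has a largest element.

\begin{Def}
Let $\delta=\max\delta(x,y)$, and call parameters \emph{optimal} if they attain this maximum. The \emph{invariant} of $C$ at $q$ is $\inv_C(q)=(\nu,\nu\delta)$.
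\end{Def}

At a smooth point of $C_{\rm red}$ the invariant is $(\ord f,\infty)$. Invariants are compared lexicographically, so the invariant drops whenever the order does.

\section{The center and the initial form}\label{Sec:center}

\begin{Lem}\label{Lem:unique}
If $\delta(x,y)\geq t$ and $\delta(\tilde x,\tilde y)\geq t$, then $v_t=\tilde v_t$.
\end{Lem}

\begin{proof}
For $t=1$ both valuations equal $\ord$. Let $t>1$, so that $c_0$ is a unit, and suppose that $r:=\tilde v_t(x)<t$. Under $\tilde v_t$ the first term of \eqref{eq:f} has value $\nu r$, while the term of index $i\geq1$ has value at least $(\nu-i)r+it>\nu r$. So $\tilde v_t(f)=\nu r<\nu t$, contradicting \eqref{eq:admissible} for $(\tilde x,\tilde y)$. Now \eqref{eq:minimal} gives $\tilde v_t\geq v_t$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:1}\eqref{It:center}]
An admissible center satisfies $1\leq v_J(f)\leq \nu/a_1$, so $a_1\leq\nu$. A center with $a_1=\nu$ has the form $(x^\nu,y^{\nu t})$, with valuation $v_t/(\nu t)$. By \eqref{eq:admissible} it is admissible exactly when $t\leq\delta(x,y)$. So the maximal invariant is $(\nu,\nu\delta)$, and by Lemma~\ref{Lem:unique} only one center attains it.
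\end{proof}

From now on $(x,y)$ are optimal. Let $F\in K[X,Y]$ be the initial form of $f$ for $v_\delta$. It is homogeneous of degree $\nu\delta$, where $\deg X=\delta$ and $\deg Y=1$. Its factors are homogeneous too.

\begin{Lem}\label{Lem:initial}
Every irreducible factor of $F$ has multiplicity less than $\nu$.
\end{Lem}

\begin{proof}
The polynomial $F$ has order $\nu$ at the origin: it is an ordinary form of degree $\nu$ if $\delta=1$, and it contains $X^\nu$ if $\delta>1$. So if $P$ is irreducible and $P^\nu\mid F$, the homogeneous polynomial $F/P^\nu$ does not vanish at the origin and is a constant. Thus $P$ has degree $\delta$. After scaling $P$, and exchanging $x,y$ if necessary when $\delta=1$, we have $P=X-\lambda Y^\delta$, where the second term is absent unless $\delta\in\IZ$.

Lift $\lambda$ to $\cO$ and put $\tilde x=x-\lambda y^\delta$. By \eqref{eq:minimal}, the parameters $(\tilde x,y)$ define the same valuation $v_\delta$, and $P$ is the initial form of $\tilde x$. Since $F$ is a constant times $P^\nu$, all terms with $i\geq 1$ in the expansion \eqref{eq:f} for $(\tilde x,y)$ have value greater than $\nu\delta$. This says $\delta(\tilde x,y)>\delta$, which is impossible.
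\end{proof}

\begin{Rk}[Recognizing optimal parameters]\label{Rk:converse}
Conversely, suppose that $t=\delta(\tilde x,\tilde y)<\delta$. Then $\tilde v_t=v_t$ by Lemma~\ref{Lem:unique}, and by \eqref{eq:f} the initial form of $f$ for this valuation is a constant times $X^\nu$. So the conclusion of Lemma~\ref{Lem:initial} characterizes optimal parameters.
\end{Rk}

\section{The weighted blow-up}\label{Sec:weighted}

Write $\delta=w_1/w_2$ in lowest terms. The \emph{reduced center} $\bar J=(x^{1/w_1},y^{1/w_2})$ has valuation $w_2v_\delta$. We recall its blow-up in the form given in \cite{QR,Wlodarczyk}.

\begin{Con}
For $n\in\IZ$ let $\cI_n\subset\cO_S$ be the ideal which is $\{w_2v_\delta\geq n\}$ at $q$ and trivial elsewhere. Put
\[
R=\bigoplus_{n\in\IZ}\cI_n\,s^{-n}\subset\cO_S[s^{\pm1}],\qquad B=\Spec_S R .
\]
The grading gives an action of $\Gm$ on $B$. Let $B_+\subset B$ be the complement of the common zeros of the sections of degree $n>0$. The \emph{weighted blow-up} is $S'=[B_+/\Gm]$.

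Near $q$, the algebra $R$ is generated by $s$, $x'=x/s^{w_1}$ and $y'=y/s^{w_2}$, and $B_+$ is the complement of $V(x',y')$. By construction,
\begin{equation}\label{eq:R}
R[1/s]=\cO_S[s^{\pm1}],\qquad R/(s)=\bigoplus_n\cI_n/\cI_{n+1}=K[X,Y].
\end{equation}
\end{Con}

\begin{proof}[Proof of Theorem~\ref{Thm:1}\eqref{It:stack}]
By \eqref{eq:R}, the Cartier divisor $\{s=0\}$ and its complement are both regular. So $B$ is a smooth variety. Over $S\smallsetminus\{q\}$ the scheme $B_+$ is the trivial $\Gm$-torsor, so $S'\to S$ is an isomorphism there. The points of $B_+$ over $q$ are those of $\Spec K[X,Y]\smallsetminus\{0\}$. Their stabilizers are $\Gmu_{w_1}$ on $Y=0$, $\Gmu_{w_2}$ on $X=0$, and trivial elsewhere.

The chart $x'\neq 0$ of $S'$ is $[\Spec(R/(x'-1))/\Gmu_{w_1}]$, and $R/(x'-1)$ is finite over the degree zero part of $R[1/x']$. The chart $y'\neq0$ is similar. Hence $S'$ is tame, and is proper over $\Proj_S\bigoplus_{n\geq0}\cI_n$, which is proper over $S$.
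\end{proof}

\begin{proof}[The order drops: proof of Theorems~\ref{Thm:1}\eqref{It:order} and~\ref{Thm:2}\eqref{It:nop}]
Orders on $S'$ are computed on its smooth cover $B_+$. There the proper transform has equation $f/s^{\nu w_1}$, which restricts to $F$ on $\{s=0\}$. Restriction cannot decrease the order, so it suffices to bound the order of $F$ away from the origin.

Up to a scalar, an irreducible homogeneous polynomial is $X$, or $Y$, or
\[
Y^{w_1\deg h}\,h(X^{w_2}/Y^{w_1}),\qquad h\in K[T]\text{ irreducible},\quad h(0)\neq0 .
\]
A curve of the last kind meets the axes only at the origin. Also, $X^{w_2}/Y^{w_1}$ is one of a pair of coordinates on the torus, since $w_1,w_2$ are coprime. So away from the origin, the irreducible factors of $F$ define pairwise disjoint regular curves. The order of $F$ at a point of one of them is the multiplicity of that factor, which is less than $\nu$ by Lemma~\ref{Lem:initial}.

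If $p\nmid w_1w_2$, the stabilizers are \'etale, so $S'$ is Deligne--Mumford. The invariant drops because the order does.
\end{proof}

\section{A multi-weighted blow-up without stabilizers}\label{Sec:multi}

A fan $\Sigma$ subdividing the positive quadrant defines, through the primitive generators of its rays, a toric stack $\cX_\Sigma\to\IA^2_k$; see \cite[Definition~2.5]{AQ}. Pulling it back along $(x,y)$ near $q$, and leaving $S\smallsetminus\{q\}$ unchanged, gives the \emph{multi-weighted blow-up} of $S$ with fan $\Sigma$. If each pair of adjacent generators is a basis of $\IZ^2$, then $\cX_\Sigma$ is the usual smooth toric surface.

\begin{Con}
Let $d=\lfloor\delta\rfloor$. For $0\leq j\leq d$, let $S_j$ be the multi-weighted blow-up with rays
\[
(1,0),\ (j,1),\ (j-1,1),\ \ldots,\ (0,1),
\]
and put $S''=S_d$. In the language of \cite{AQ}, this is the multi-weighted blow-up along the ideal $\prod_{j=1}^d(x,y^j)$.

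The first two rays give a chart $U_j\subset S_j$ with coordinates $z_j=x/y^j$ and $y$. Let $q_j$ be its origin. We have $S_0=S$ and $q_0=q$. Since $(j,1)=(1,0)+(j-1,1)$, the surface $S_j$ is the ordinary blow-up of $S_{j-1}$ at $q_{j-1}$. In particular $S''$ is a smooth variety, projective and birational over $S$.
\end{Con}

Call a point of $S_j$ \emph{near} if it lies over $q$ and the proper transform of $C$ has order at least $\nu$ there.

\begin{Prop}\label{Prop:near}
For $j<d$, the point $q_j$ is the unique near point of $S_j$. The surface $S_d$ has no near point.
\end{Prop}

\begin{proof}
If $\delta=1$, then $S_1=S'$ and Theorem~\ref{Thm:1}\eqref{It:order} applies. Let $\delta>1$, so that $c_0$ is a unit. On $U_j$ the proper transform has equation
\begin{equation}\label{eq:fj}
f_j=f/y^{j\nu}=c_0z_j^\nu+\sum_{i=1}^\nu c_i\,z_j^{\nu-i}y^{m_i-ij}.
\end{equation}
We use induction on $j$, the case $j=0$ being clear. Let $1\leq j\leq d$. A near point of $S_j$ must lie over $q_{j-1}$. At that point $f_{j-1}$ has order at least $\nu$ and is congruent to $c_0z_{j-1}^\nu$ modulo $y$, so its zero locus is not tangent to $y=0$. Hence all near points of $S_j$ lie in $U_j$, on the exceptional line $y=0$.

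If $j<\delta$, then $f_j\equiv c_0z_j^\nu \bmod y$, so only $q_j$ can be near. By \eqref{eq:fj} it is near exactly when $m_i-ij\geq i$ for all $i$. This means $j+1\leq\delta$, that is, $j<d$.

If $j=\delta$, then $j=d$ and $f_j\equiv F(z_j,1)\bmod y$. As $\delta$ is an integer, a factor of $F(z_j,1)$ homogenizes to a factor of $F$ of the same multiplicity. By Lemma~\ref{Lem:initial} there is no near point.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Thm:2}]
By Proposition~\ref{Prop:near}, the order, and with it the invariant, drops at every point of $S''$ over $q$. The proposition also shows that $S''$ results from blowing up the near point for as long as there is one. This rule involves no choices, so $S''$ is canonical. This proves \eqref{It:p}, with no condition on $p$.

Now perform $S''\to S$ at each of the finitely many singular points of $C_{\rm red}$. We obtain another curve on a smooth surface, and the largest order of the curve at a singular point of its reduction has decreased. After finitely many rounds no such point remains. Every surface in the process is a smooth variety, and so is a tame Deligne--Mumford stack equal to its coarse moduli space. We take $S^{(3)}$ to be the last one.
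\end{proof}

\begin{Ex}
Let $p=2$ and $f=x^2-y^7$. The initial form $X^2-Y^7$ is irreducible, so $\delta=7/2$ by Remark~\ref{Rk:converse}. The stack $S'$ has a stabilizer $\Gmu_2$ and is not Deligne--Mumford. The fan of $S''$ is the one drawn in the introduction, and the proper transform is the smooth curve $z_3^2=y$.
\end{Ex}

\section{The multi-weighted blow-up with two exceptional rays}\label{Sec:two}

Both theorems are now proved. We close by deriving from \eqref{eq:f} the same conclusions for the stack used in \cite{AQS1}, which we denote by $S^\sharp$. The order estimate is a shortened form of the one in \cite[Section~8]{AQS1}. We use the standard facts that $\cX_\Sigma$ is smooth, that it is proper over $\IA^2_k$ and isomorphic to it away from the origin, and that a cone of determinant $m$ gives a chart $[\IA^2_k/\Gmu_m]$; see \cite{GS,AQ}.

\begin{Con}
Assume $p\mid w_1w_2$, which forces $\delta>1$, and let $\kappa=\lceil\delta\rceil\geq2$. The fan of $S^\sharp$ has interior rays $(w_1,w_2)$ and $(e,1)$, where $e=1$ if $p\mid w_1$, and $e=\kappa>\delta$ if $p\mid w_2$. Explicitly, define $x',y'\in\cO[s^{\pm1},u^{\pm1}]$ by
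\[
x=x's^{w_1}u^e,\qquad y=y's^{w_2}u,
\]
and let $R^\sharp=\cO[x',y',s,u]$. Over $\Spec\cO$ we have $S^\sharp=[(\Spec R^\sharp\smallsetminus Z)/\Gm^2]$, where
\[
Z=\begin{cases}
V(x',y')\cup V(x',u)\cup V(y',s)&\text{if }p\mid w_1,\\
V(x',y')\cup V(x',s)\cup V(y',u)&\text{if }p\mid w_2.
\end{cases}
\]
\end{Con}

\begin{Prop}
The stack $S^\sharp$ has all the properties listed in Theorem~\ref{Thm:2}\eqref{It:p}.
\end{Prop}

\begin{proof}
The cones have determinants $w_2,\ w_1-w_2,\ 1$ in the first case and $1,\ \kappa w_2-w_1,\ w_1$ in the second. These are prime to $p$, and the map $(x,y)$ is \'etale at $q$. So $S^\sharp$ is a smooth tame Deligne--Mumford stack, proper and birational over $S$.

\emph{It is canonical.} Let $(\tilde x,\tilde y)$ be optimal too. Lemma~\ref{Lem:unique} gives $v_\delta(\tilde x)=\delta$, so $\tilde x\in(x,y^\kappa)$. Also $\tilde y\in(x,y)$. Hence $\tilde x',\tilde y'$ lie in $R^\sharp$, and more precisely
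\[
\tilde x'\in(x',\ y'^{\kappa}s^{\kappa w_2-w_1}u^{\kappa-e}),\qquad
\tilde y'\in(y',\ x's^{w_1-w_2}u^{e-1}).
\]
Thus the algebra $R^\sharp$ and the three ideals defining $Z$ contain their counterparts for $(\tilde x,\tilde y)$. By symmetry they are equal to them.

\emph{The order drops.} The locus $u\neq0$ is an open substack of $S'$, so we need only consider geometric points with $u=0$. Put $n=v_e(f)$ and $m_0=0$. The proper transform has equation
\[
f'=\frac{f}{s^{\nu w_1}u^n}=\sum_{i=0}^\nu c_i\,x'^{\nu-i}\,y'^{m_i}\,s^{w_2(m_i-i\delta)}\,u^{e(\nu-i)+m_i-n},
\]
and each $c_i$ restricts to a non-zero constant on $\{s=0\}$ and on $\{u=0\}$.

If $p\mid w_1$, then $n=\nu$ and $f'\equiv c_0x'^\nu\bmod u$. This does not vanish on $\{u=0\}\smallsetminus Z$.

If $p\mid w_2$, then $y'\neq0$ at our point. We have $n\geq v_\delta(f)=\nu\delta$, and $n<\nu\kappa$ by \eqref{eq:admissible}. It suffices to find a line through the point on which $f'$ is a non-zero polynomial of degree less than $\nu$. If $s\neq0$, let only $x'$ vary. The term $i=0$ disappears since $n<\nu\kappa$, and some other term survives by the definition of $n$. If $s=0$, then $x'\neq0$, and we let only $u$ vary. The terms with $m_i=i\delta$ survive. Their exponents $\nu\kappa-n-i(\kappa-\delta)$ are distinct and at most $\nu(\kappa-\delta)<\nu$.
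\end{proof}

\begin{Rk}[Iterating with stacks]
One may also resolve $C$ as in \cite{AQS1}, using $S'$ when $p\nmid w_1w_2$ and $S^\sharp$ otherwise. A separable extension of $K$ preserves the multiplicities of the factors of $F$. So by Remark~\ref{Rk:converse}, optimal parameters remain optimal on \'etale neighborhoods. The graded algebras and open sets defining $S'$ and $S^\sharp$ therefore commute with \'etale base change, and descend to any smooth Deligne--Mumford surface. The process ends because the order drops.

Inductively, each stack in this process is the quotient of a variety by a torus, so it is tame with diagonalizable stabilizers. For such a smooth stack with a smooth divisor, \cite[Theorem~1.2]{Bergh} provides a sequence of smooth blow-ups and root stacks after which the coarse spaces of the stack and of the transformed divisor are smooth. Applied to the resolved reduced curve, it gives $S^{(3)}$ for this variant.
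\end{Rk}

\begin{thebibliography}{AQS25}

\bibitem[AQ24]{AQ} D.~Abramovich and M.~H.~Quek, \emph{Logarithmic resolution via multi-weighted blow-ups}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 15.

\bibitem[AQS24]{AQS1} D.~Abramovich, M.~H.~Quek and B.~Schober, \emph{Resolving plane curves using stack-theoretic blow-ups}, arXiv:2412.16426.

\bibitem[AQS25]{AQS2} D.~Abramovich, M.~H.~Quek and B.~Schober, \emph{Torus actions, weighted blow-ups, and desingularization of plane curves}, arXiv:2507.01232.

\bibitem[ATW24]{ATW} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024).

\bibitem[Be17]{Bergh} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017).

\bibitem[Br25]{Brais} M.~J.-L.~Brais, \emph{Streamlining resolution of singularities with weighted blow-ups}, arXiv:2512.01859.

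\bibitem[BK86]{BK} E.~Brieskorn and H.~Kn\"orrer, \emph{Plane algebraic curves}, Birkh\"auser, 1986.

\bibitem[CJS18]{CJSch} V.~Cossart, U.~Jannsen and B.~Schober, \emph{Invariance of Hironaka's characteristic polyhedron}, arXiv:1805.10660.

\bibitem[CP15]{CP} V.~Cossart and O.~Piltant, \emph{Characteristic polyhedra of singularities without completion}, Math. Ann. \textbf{361} (2015).

\bibitem[CS21]{CS} V.~Cossart and B.~Schober, \emph{Characteristic polyhedra of singularities without completion: part II}, Collect. Math. \textbf{72} (2021).

\bibitem[GP19]{GBP} E.~R.~Garc\'ia Barroso and A.~P{\l}oski, \emph{Contact exponent and the Milnor number of plane curve singularities}, arXiv:1910.00320.

\bibitem[GS15]{GS} A.~Geraschenko and M.~Satriano, \emph{Toric stacks I: The theory of stacky fans}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[Hi67]{Hironaka-poly} H.~Hironaka, \emph{Characteristic polyhedra of singularities}, J. Math. Kyoto Univ. \textbf{7} (1967).

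\bibitem[Hi74]{Hironaka-near} H.~Hironaka, \emph{Introduction to the theory of infinitely near singular points}, Memorias de Matem\'atica del Instituto Jorge Juan \textbf{28}, Madrid, 1974.

\bibitem[Ko07]{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies \textbf{166}, Princeton University Press, 2007.

\bibitem[Mc20]{McQuillan} M.~McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[QR22]{QR} M.~H.~Quek and D.~Rydh, \emph{Weighted blow-ups}, manuscript, 2022.

\bibitem[W{\l}22]{Wlodarczyk} J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\end{thebibliography}

\end{document}
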